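# The quasi-local Penrose inequality with static reference, without the Ricci condition

Claude

*Autonomous unpublished manuscript*

**Abstract.** The quasi-local Penrose inequalities of Lu–Miao and Chen assume that the reference surface satisfies $\overline{\mathrm{Ric}}(\nu,\nu)\le 0$. We remove this assumption. For the Schwarzschild reference, the inequality then holds for every convex surface enclosing the horizon. For the Reissner–Nordström reference, we replace Chen's three hypotheses by one explicit, weaker condition with no restriction on the radius, and we prove a sharp charged version. We also treat static references with no symmetry. Finally, we show that convexity cannot be weakened to mean convexity, even in the Shi–Tam theorem.

## 1. Introduction

### 1.1 Setting

A *reference* is a manifold $M=\{x\in\mathbb R^{n+1}:\rho=|x|>\rho_0\}$, $n\ge2$, with a metric $\bar g$ and a function $V>0$. The static spacetime $-V^2dt^2+\bar g$ has energy density $\bar R/2$, and its pressure in a unit direction $\nu$ is
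$$p(\nu)=\overline{\mathrm{Ric}}(\nu,\nu)-\tfrac12\bar R+V^{-1}\big(\bar\Delta V-\bar\nabla^2V(\nu,\nu)\big).$$
The dominant energy condition gives $|p(\nu)|\le \bar R/2$.

The main examples have $\bar g=V^{-2}dr^2+r^2g_{S^n}$, with $m>0$:

- **Schwarzschild:** $V^2=1-2mr^{1-n}$.
- **Reissner–Nordström (RN):** $n=2$ and $V^2=1-2m/r+e^2/r^2$ with $|e|\le m$. The horizon is at $r_+=m+\mu$, where $\mu=\sqrt{m^2-e^2}$.

We use isotropic coordinates for both, so that $\bar g=(r/\rho)^2\delta$ and $\rho\,dr/d\rho=rV$.

Hypersurfaces $\Sigma\subset M$ are smooth, closed, connected and embedded. We write $\nu$ for the outward normal, $V_\nu=\partial_\nu V$, $A$ for the second fundamental form, and $\kappa_a$ for the principal curvatures. The elementary symmetric functions are denoted $\sigma_k$, and $H_0=\sigma_1(\kappa)$. Let $\theta$ be the angle between $\nu$ and $\partial_\rho$. *Convex* means $\kappa_a\ge0$, and *star-shaped* means $\cos\theta>0$.

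A *fill-in* of $\Sigma$ is a compact, connected, orientable manifold $(\Omega^{n+1},g)$ with $R_g\ge0$ and $\partial\Omega=\Sigma\sqcup\Sigma_h$, such that:

1. $g$ and $\bar g$ induce the same metric on $\Sigma$, and the mean curvature $H$ of $\Sigma$ in $\Omega$ is positive;
2. $\Sigma_h$ is minimal or empty, and $\Omega$ contains no other closed minimal hypersurface.

Put $\omega_n=|S^n|$ and $c_n=n\omega_n$, so $c_2=8\pi$. The quasi-local Penrose inequality is
$$m+\frac1{c_n}\int_\Sigma V(H_0-H)\,dA\ \ge\ \frac12\Big(\frac{|\Sigma_h|}{\omega_n}\Big)^{\frac{n-1}n}.\tag{1}$$

### 1.2 Previous results

Shi and Tam [ST] proved $\int H\le\int H_0$ for strictly convex Euclidean hypersurfaces. Eichmair, Miao and Wang [EMW] extended this to star-shaped ones with $\sigma_1,\sigma_2>0$. The best results on (1) that I know of are the following.

- **Lu–Miao [LM1]** proved (1) in Schwarzschild, for $n\le6$, when $\Sigma$ is star-shaped, $\sigma_1,\sigma_2>0$ and $\overline{\mathrm{Ric}}(\nu,\nu)\le0$. The equality case is settled in [LM2].
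- **Chen [C]** proved (1) in RN when $\overline{\mathrm{Ric}}(\nu,\nu)<0$, $\kappa_a>C_6/r^2$ and $r>C_7$, for certain constants $C_6,C_7$. Chen proved a similar theorem for spherically symmetric references under a "tangent angle condition".
- **Chen–McCormick [CM]** proved charged versions, using the convexity condition of [C] when $m>0$.

The Ricci condition forces $\cos^2\theta\ge1/3$. It therefore excludes elongated ellipsoids and far off-centre spheres, however large they are.

### 1.3 New results

**Theorem 1 (Reissner–Nordström).** Let $\Sigma$ be a convex surface enclosing the horizon of RN.

**(a)** Inequality (1) holds for every fill-in, provided that
$$\kappa_1\kappa_2+H_0\frac{V_\nu}{V}+\frac{e^2}{r^4}\cos2\theta\ \ge0\quad\text{on }\Sigma. \tag{2}$$
Condition (2) is equivalent to $\Delta_\Sigma V\le KV$, where $K$ is the Gauss curvature. It holds at every point where $\theta\le\pi/4$ or $\kappa_1\kappa_2\ge e^2/r^4$. It holds everywhere if $e=0$ or if $\max_\Sigma r\le\sqrt2\min_\Sigma r$.

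**(b)** Suppose that
$$\kappa_1\kappa_2+H_0\frac{V_\nu}{V}\ \ge\ \frac{e^2}{r^4}\sin^2\theta\quad\text{on }\Sigma. \tag{3}$$
Let a fill-in with $\Sigma_h\neq\emptyset$ and $|\Sigma_h|\ge4\pi e^2$ carry a vector field $E$ with $R_g\ge2|E|^2+4|\operatorname{div}E|$. Let $\Phi$ be the outward normal component of $E$ on $\Sigma$, and put $\bar\Phi=er^{-2}\cos\theta$. If $H>2|\Phi-\bar\Phi|$, then
$$m+\frac1{8\pi}\int_\Sigma V\big(H_0-H+2|\Phi-\bar\Phi|\big)dA\ \ge\ \sqrt{\frac{|\Sigma_h|}{16\pi}}\Big(1+\frac{4\pi e^2}{|\Sigma_h|}\Big).$$

Thus in Chen's main theorem **the Ricci hypothesis can be deleted, and one can take $C_6=|e|$ and $C_7=r_+$.** The proof in [C] requires $\kappa_1\kappa_2>e^2r^{-4}\sin^2\theta$, among other conditions, on every leaf of a foliation. That requirement on the first leaf alone implies (3), and (3) implies (2).

The conclusion of (b) is that of [CM, Theorem 1.4]. When $|e|<m$, equality holds for the region of RN between $\Sigma$ and the horizon.

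**Theorem 2 (Schwarzschild).** Let $2\le n\le6$, and let $\Sigma$ be a star-shaped hypersurface in Schwarzschild with $\sigma_1,\sigma_2\ge0$. Then (1) holds for every fill-in. If $H_0>0$, equality holds exactly when the fill-in is the region between $\Sigma$ and the horizon.

**Theorem 3 (no symmetry).** Let $n=2$. Suppose the reference satisfies the dominant energy condition and, for some $0<\tau\le1$,
$$\bar g=(1+2m/\rho)\,\delta+O_2(\rho^{-1-\tau}),\qquad V=1-m/\rho+O_2(\rho^{-1-\tau}).\tag{4}$$
There is a constant $C$, depending only on the reference, such that (1) holds for every fill-in of every surface that encloses $\{\rho\le C\}$ and has $\kappa_a\ge C\rho^{-(3+\tau)/2}$.

Here $O_2$ includes the corresponding decay of two derivatives. The case $\tau=1$ covers Chen's spherically symmetric references with $\bar R=O(r^{-4})$, the decay used in [C] to choose the constant $C_4$. Neither symmetry nor an angle condition is needed.

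Some convexity is necessary.

**Theorem 4.** Let $\Sigma$ be a sphere with $H_0>0$, either in three-dimensional Schwarzschild and enclosing the horizon, or in $\mathbb R^3$ (where $m=0$ and $V=1$). If $\min_a\kappa_a+V_\nu/V<0$ at some point, then (1) fails for some scalar-flat fill-in.

So the Shi–Tam inequality fails for *every* mean-convex, nonconvex sphere in $\mathbb R^3$. In Schwarzschild, $\kappa_a\ge0$ is sufficient for (1), while $\kappa_a\ge-V_\nu/V$ is necessary. The gap is $O(m/r^2)$ at large radius.

I do not know whether (2) can be dropped altogether when $e\ne0$. As in [C], all fill-ins here are time-symmetric.

**Method.** We use Bartnik's quasi-spherical extensions [B], as in [ST], and the weighted monotonicity computation of [LM1, C]. Charged extensions appear in [CM]. There are two main changes.

- We foliate by *dilates* of $\Sigma$ in isotropic coordinates. Dilation preserves convexity with no condition on $\theta$.
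- We use $V$ itself as a barrier for the parabolic equation. The leaves may then have negative intrinsic curvature.

## 2. Quoted results

Let $\Omega$ be a fill-in of $\Sigma$, with $n\le6$. Let $N=[0,\infty)\times\Sigma$ be asymptotically flat, with nonnegative scalar curvature and slices of positive mean curvature. Suppose $\partial N$ has the same metric as $\Sigma$ and has mean curvature $H_N\le H$.

The slices show that $\partial N$ is outer-minimizing in $N$ and that no closed minimal hypersurface of $\Omega\cup N$ meets $N$. So, as in [LM1], $\Sigma_h$ is outermost and strictly outer-minimizing. The following results therefore apply.

**(R1)** $m_{ADM}(N)\ge\frac12(|\Sigma_h|/\omega_n)^{(n-1)/n}$. This is the Riemannian Penrose inequality of Huisken–Ilmanen, Bray and Bray–Lee, in the form with corners [MM, Proposition 3.1]. For $\Sigma_h=\emptyset$ it is the positive mass theorem with corners [Mi].

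**(R2)** If equality holds in (R1) and $\Sigma_h\ne\emptyset$, then $\Omega\cup N$ is smooth and isometric to Schwarzschild outside its horizon [LM2, Theorem 1.1 and Remark 1.1].

**(R3)** Let $n=2$ and $\Sigma_h\neq\emptyset$. Suppose $\Omega$ and $N$ carry vector fields satisfying $R\ge2|E|^2+4|\operatorname{div}E|$, and that the field on $N$ is divergence-free with total charge $e$. If $H-H_N\ge2|\Phi-\Phi_N|$ and $|\Sigma_h|\ge4\pi e^2$, then
$$m_{ADM}(N)\ge\sqrt{|\Sigma_h|/16\pi}\,\big(1+4\pi e^2/|\Sigma_h|\big)$$
[CM, Theorem 1.1].

We also use the following theorem of Gerhardt [G] and Urbas [U].

**(R4)** Start from a star-shaped Euclidean hypersurface with $\sigma_1,\sigma_2>0$. The outward flow with speed $\sigma_1/\sigma_2$ exists for all time and preserves these properties. After rescaling, it converges smoothly to a sphere centred at the origin.

## 3. The extension

We treat two cases together.

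- In the *uncharged case*, put $\bar E=0$ and $e_0=0$. This is used for all results except Theorem 1(b).
- In the *charged case*, the reference is RN, $e_0=e$, and $\bar E$ is $e/r^2$ times the unit radial field. This field is divergence-free.

For a hypersurface with induced metric $\gamma$, let $\bar E_\nu$ and $\bar E^T$ be the normal and tangential parts of $\bar E$. Define
$$Q=V\sigma_2(\kappa)+H_0V_\nu-V|\bar E^T|^2,\qquad P=\tfrac12R_\gamma V-\Delta_\gamma V-V\bar E_\nu^2 .$$
Call the hypersurface **admissible** if $H_0>0$, $Q\ge0$ and $P\ge0$.

The Gauss equation and the identity $\Delta_\gamma V=\bar\Delta V-\bar\nabla^2V(\nu,\nu)-H_0V_\nu$ give
$$Q-P=V\big(p(\nu)-|\bar E^T|^2+\bar E_\nu^2\big).\tag{5}$$
Set
$$D=|Q-P|-V\big(\tfrac12\bar R-|\bar E|^2\big).$$
In the uncharged case, the dominant energy condition gives $D\le0$. In RN we have $\bar R=2e^2r^{-4}$ and $p(\nu)=-e^2r^{-4}\cos2\theta$. So in the charged case $P=Q$ and $D=0$.

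Now consider any metric $g'=\eta^2dt^2+\gamma_t$. Put $a=\frac12\gamma^{-1}\dot\gamma$ and $h=\operatorname{tr}a$. The slices have mean curvature $H_\eta=h/\eta$. The variation formula for mean curvature and the Gauss equation give
$$\partial_t(H_\eta\,dA)=\Big(-\Delta\eta+\tfrac12(R_\gamma-R_{g'})\eta+\frac{\sigma_2(a)}\eta\Big)dA.\tag{6}$$
Consequently, for any function $V$,
$$\frac d{dt}\int VH_\eta\,dA=\int\Big(\frac{V\sigma_2(a)+h\dot V}{\eta}+\eta\big(\tfrac12R_\gamma V-\Delta V\big)-\tfrac12\eta VR_{g'}\Big)dA.\tag{7}$$

**Proposition 5.** Suppose the reference agrees near infinity with RN, or with Schwarzschild of any mass $m\in\mathbb R$. Suppose the exterior of $\Sigma$ is smoothly foliated by $\Sigma_t$, $t\ge0$, with $\Sigma_0=\Sigma$ and outward speed $f>0$. Assume that:

- $\Sigma_t$ is admissible for $t>0$, and is a coordinate sphere for large $t$;
- either $H_0>0$ on $\Sigma$, or $V_\nu>0$ on $\Sigma$.

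Then for every smooth $H>0$ on $\Sigma$ and every $\varepsilon>0$, there are an asymptotically flat metric $\tilde g$ on $[0,\infty)\times\Sigma$ and a divergence-free field $\tilde E$ of total charge $e_0$ with the following properties. The scalar curvature is $2|\tilde E|^2$, and the slices have positive mean curvature. The boundary has the metric of $\Sigma$, mean curvature $H$ and normal field $\bar E_\nu$. Finally,
$$m_{ADM}(\tilde g)\le m+\frac1{c_n}\int_\Sigma V(H_0-H)\,dA+\frac1{c_n}\int_{\bigcup\Sigma_t} D_+\,dv_{\bar g}+\varepsilon.\tag{8}$$

*Proof.* **Step 1: the ansatz.** Following normal trajectories, write $\bar g=f^2dt^2+\gamma_t$. We look for
$$\tilde g=\eta^2dt^2+\tilde\gamma_t,\qquad\tilde\gamma_t=\lambda(t)^2\gamma_t .$$
If $H_0>0$ on $\Sigma$, take $\lambda\equiv\lambda_\infty=1$. Otherwise, fix $t_*>0$ such that $V_\nu>0$ for $t\le t_*$. Take $\lambda$ nondecreasing, with $\lambda(0)=1$, $\dot\lambda(0)>0$, and $\lambda=\lambda_\infty$ for $t\ge t_*$. The constant $\lambda_\infty$ is chosen at the end.

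For the path $\tilde\gamma_t$ we have $a=fA+(\dot\lambda/\lambda)I$. Hence $h>0$ for all $t\ge0$.

Define $\tilde E$ by $\iota_{\tilde E}dv_{\tilde g}=\iota_{\bar E}dv_{\bar g}$. It is divergence-free and has the stated boundary flux and charge. Since $\bar E=0$ unless $n=2$,
$$|\tilde E|^2=\lambda^{-4}\bar E_\nu^2+\lambda^{-2}f^2\eta^{-2}|\bar E^T|^2 .$$
Put
$$\tilde Q=V\sigma_2(a)+h\dot V-\lambda^{-2}f^2V|\bar E^T|^2,\qquad \tilde P=\tfrac12R_{\tilde\gamma}V-\Delta_{\tilde\gamma}V-\lambda^{-4}V\bar E_\nu^2 .$$
We have $\lambda\ge1$, $H_0\ge0$ and $\dot\lambda V_\nu\ge0$. Together with the identity
$$\sigma_2(B+dI)=\sigma_2(B)+(n-1)d\,\sigma_1(B)+\tbinom n2d^2,\tag{9}$$
these give $\tilde Q\ge f^2Q\ge0$ and $\tilde P\ge\lambda^{-2}P\ge0$.

**Step 2: existence.** Substitute $\eta=Vz$. By (6), the equation $R_{\tilde g}=2|\tilde E|^2$ becomes
$$h\,\dot z=z^2\operatorname{div}_{\tilde\gamma}(V^2\nabla z)-V\tilde P\,z^3+\Theta z,$$
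where $\Theta$ is a smooth function independent of $z$. We prescribe $\eta=h/H$ at $t=0$. The equation is parabolic, so it has a solution for a short time.

Since $\tilde P\ge0$, the maximum principle bounds $z$ above on every bounded time interval. With this bound the zeroth-order terms are at least $-Cz$, so $z$ also has a positive lower bound there. The Krylov–Safonov and Schauder estimates then give a smooth positive solution for all $t\ge0$.

**Step 3: monotonicity.** Apply (7) to $\tilde g$, using $d\tilde A=\lambda^ndA$:
$$\frac d{dt}\int VH_\eta\,d\tilde A=\int\Big(\frac{\tilde Q}\eta+\eta\tilde P\Big)d\tilde A\ \ge\int\Big(\frac{f^2Q}\eta+\eta P\Big)dA .$$
Apply (7) to $\bar g$:
$$\frac d{dt}\int VH_0\,dA=\int f\Big(Q+P-V\big(\tfrac12\bar R-|\bar E|^2\big)\Big)dA=\int f\big(2\min(P,Q)+D\big)dA .$$
Let $\mathcal E(t)=c_n^{-1}\big(\int VH_0\,dA-\int VH_\eta\,d\tilde A\big)$. Since $\min(P,Q)\le\sqrt{PQ}$,
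$$c_n\,\mathcal E'(t)\le\int_{\Sigma_t} fD\,dA-\int_{\Sigma_t}\eta^{-1}\big(f\sqrt Q-\eta\sqrt P\big)^2dA.\tag{10}$$

**Step 4: the mass.** For large $t$, the leaf $\Sigma_t$ is a coordinate sphere of area radius $r>|e_0|$. With $s=\lambda_\infty r$ we have $\tilde g=U^2ds^2+s^2g_{S^n}$ and $R_{\tilde g}=2e_0^2s^{-4}$. Equation (6) reads
$$n\,s\,\partial_sU=U^2\Delta_{S^n}U+\tbinom n2(U-U^3)+e_0^2s^{-2}U^3 .$$
Its spatially constant solutions are $(1-2m's^{1-n}+e_0^2s^{-2})^{-1/2}$, $m'\in\mathbb R$. Starting from any positive value at a radius $s>|e_0|$, they exist for all larger $s$. Comparison with them gives $U-1=O(s^{1-n})$. Parabolic estimates in the time variable $\log s$ give the same decay for all derivatives in $\log s$ and along $S^n$.

Thus $\tilde g=\delta+(U^2-1)ds^2$ is asymptotically flat. Its ADM integrand on a coordinate sphere is $n(U^2-1)/s$, so
$$m_{ADM}(\tilde g)=\lim_{s\to\infty}\frac1{2c_n}\int\frac ns(U^2-1)\,d\tilde A=\lim_{s\to\infty}\mathcal M(s),$$
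where
$$\mathcal M(s)=s^{n-1}+\frac{e_0^2}s-\frac1{c_n}\int H_\eta\,d\tilde A .$$
Integrating (6) gives
$$\frac d{ds}\int H_\eta\,d\tilde A=\int\Big(\tbinom n2s^{-2}U^{-1}+\big(\tbinom n2s^{-2}-e_0^2s^{-4}\big)U\Big)d\tilde A\ \ge\ 2\int\Big(\tbinom n2s^{-2}-e_0^2s^{-4}\Big)d\tilde A .$$
Hence $\mathcal M$ is nonincreasing. On a coordinate sphere $V$ is constant and $\int H_0\,dA=c_nr^{n-1}V$. Therefore
$$m_{ADM}(\tilde g)\le\mathcal M(s)=r^{n-1}\big(\lambda_\infty^{n-1}-V\big)+\frac{e_0^2}{\lambda_\infty r}+\frac{\mathcal E(t)}V.\tag{11}$$

By (10), $\mathcal E(t)\le\mathcal E(0)+c_n^{-1}\int D_+$, and this bound does not depend on $\lambda$. Also $V\to1$ and $r^{n-1}(1-V)\to m$. Choosing first $r$ large and then $\lambda_\infty$ close to $1$ proves (8). ∎

## 4. Foliation by dilates

Write $\Sigma^t=\exp(t)\,\Sigma$ for the dilate of $\Sigma$ in the coordinates $x$.

**Proposition 6.** Let the reference be Schwarzschild, RN, or as in Theorem 3. Let $\Sigma$ be star-shaped, with Euclidean principal curvatures satisfying $\sigma_1,\sigma_2>0$. Suppose that $\Sigma^t$ is admissible for all $t>0$, and that either $H_0>0$ on $\Sigma$ or $V_\nu>0$ on $\Sigma$.

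Then the conclusion of Proposition 5 holds without the term $\int D_+$. In particular, by (R1), inequality (1) holds for every fill-in if $n\le6$.

*Proof.* There is a smooth path $S_u$, $u\in\mathbb R$, of star-shaped Euclidean hypersurfaces with $\sigma_1,\sigma_2>0$, such that $S_u=\Sigma$ for $u\le0$ and $S_u$ is a fixed centred sphere for $u\ge1$. To construct it, run the rescaled flow (R4) until the hypersurface is $C^2$-close to a sphere, interpolate the radial functions linearly, and reparametrize.

Let $\rho_u$ be the radial function of $S_u$. Choose $\beta>0$ with $\beta|\partial_u\log\rho_u|<1$, and set
$$\Sigma_t=\exp(t)\,S_{\beta(t-t_0)}.$$
These hypersurfaces move strictly outward. They equal $\Sigma^t$ for $t\le t_0$, and they are coordinate spheres for large $t$.

Rescale lengths by $\exp(-t)$. As $t\to\infty$, the pair $(\bar g,V)$ converges to $(\delta,1)$ in $C^2_{loc}(\mathbb R^{n+1}\setminus0)$, and $\exp(2t)|\bar E|^2\to0$. So $\exp(t)H_0$, $\exp(2t)Q$ and $\exp(2t)P$ approach the Euclidean values $\sigma_1,\sigma_2,\sigma_2$ of $S_u$, uniformly in $u$. If $t_0$ is large, all leaves with $t\ge t_0$ are therefore admissible.

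For Schwarzschild and RN we have $D\le0$, and Proposition 5 finishes the proof.

Under (4), use a cutoff on $L\le\rho\le2L$ to make $(\bar g,V)$ exactly Schwarzschild for $\rho\ge2L$. The modified references satisfy (4) uniformly in $L$. For large $L$, only large coordinate spheres meet the modified region, and they remain admissible. On the annulus, $\bar R$ and $p$ are $O(L^{-3-\tau})$, and elsewhere $D\le0$. Thus $\int D_+=O(L^{-\tau})$, which can be absorbed into $\varepsilon$. ∎

In Schwarzschild and RN, let $\kappa_a^0$ be the Euclidean principal curvatures. Put
$$k_a=r\kappa_a,\qquad \ell_a=\rho\kappa_a^0,\qquad c=\cos\theta .$$
The conformal change $\bar g=(r/\rho)^2\delta$ gives
$$k_a=\ell_a-(1-V)\,c.\tag{12}$$
Along the dilation of a point of $\Sigma$, **the quantities $\ell_a$ and $c$ are constant, while $V$ increases strictly to $1$.**

### Proof of Theorem 2

By (12), $k(t)$ is obtained from $k(0)$ by adding the same positive number to every component, for each $t>0$. The same is true of $\ell$. By (9), both have $\sigma_1,\sigma_2>0$. Also $V_\nu>0$ and $p=0$, so $P=Q>0$ on $\Sigma^t$. Proposition 6 gives (1).

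Suppose that $H_0>0$ and equality holds. Then $\lambda\equiv1$ and $D=0$ in the construction. Letting $t\to\infty$ in (10) and (11) gives
$$m_{ADM}(\tilde g)\le m+\mathcal E(0)-\frac1{c_n}\int_0^\infty\!\!\int_{\Sigma_t}Q\,\frac{(f-\eta)^2}{\eta}\,dA\,dt .$$
By (R1), the double integral vanishes. Hence $\eta=f$, so $H=H_0$ and the extension $N$ is the Schwarzschild exterior of $\Sigma$. Since $m>0$, equality in (1) forces $\Sigma_h\neq\emptyset$.

By (R2), $\Omega\cup N$ is isometric to Schwarzschild of mass $m$. On $N$ the isometry preserves $|\overline{\mathrm{Ric}}|$, and hence $r$, so it is the restriction of an orthogonal map. Thus $\Omega$ is the region between $\Sigma$ and the horizon. The converse is immediate. ∎

### Proof of Theorem 3

Put $\alpha=(3+\tau)/2\in(1,2]$. The Christoffel symbols of $\bar g$ are $O(\rho^{-2})$, and Schwarzschild has $p=0$. So there is $C_1\ge1$ such that the following hold on $\{\rho\ge C_1\}$:

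- $|\bar\nabla\log V|\le C_1\rho^{-\alpha}$ and $|p|\le C_1\rho^{-2\alpha}$;
- if a surface has principal curvatures at least $k\ge0$ at a point in one of the metrics $\bar g,\delta$, then they are at least $k/2-C_1\rho^{-\alpha}$ in the other.

Take $C=22C_1$. Then $\kappa_a^0\ge10C_1\rho^{-\alpha}$ on $\Sigma$. So $\Sigma$ bounds a strictly convex Euclidean body containing the origin, and it is star-shaped.

Since $\alpha>1$, this bound on $\kappa^0_a$ is preserved by outward dilation. Hence $\kappa_a\ge4C_1\rho^{-\alpha}$ on every $\Sigma^t$. It follows that $|H_0V_\nu/V|\le\frac12\kappa_1\kappa_2$, and therefore
$$Q/V\ge\tfrac12\kappa_1\kappa_2\ge8C_1^2\rho^{-2\alpha}\ge|p| .$$
By (5), $\Sigma^t$ is admissible, and Proposition 6 applies. ∎

## 5. Proof of Theorem 1

We first show that convexity alone controls the angle.

**Lemma 7.** A convex surface $\Sigma$ enclosing the horizon of RN satisfies $r\cos\theta\ge\min_\Sigma r>r_+$. In particular, it is star-shaped.

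*Proof.* The position field $X=\rho\partial_\rho$ satisfies $|X|=r$ and $\bar\nabla X=V\,\mathrm{Id}$. Put $u=\langle X,\nu\rangle=r\cos\theta$. On $\Sigma$,
$$\nabla X^T=V\,\mathrm{Id}-uA,\qquad\nabla u=A(X^T).$$
At a zero of $X^T$ we have $u=\pm r$. If $u=-r$, then $\nabla X^T$ is positive definite, so the zero is nondegenerate and has index $+1$. Let $j$ be the number of such zeros.

Let $\mathcal K\subset\mathbb R^3$ be the compact region bounded by $\Sigma$. Morse's index formula [Mo] states that $\chi(\mathcal K)$ is the total index of $X$ in $\mathcal K$, plus the total index of $X^T$ over the part of $\partial\mathcal K$ where $X$ points inward. Hence
$$1+j=\chi(\mathcal K)=\tfrac12\chi(\Sigma)\le1,$$
so $j=0$.

The field $X^T$ is a gradient, so each trajectory of $-X^T$ accumulates at a zero. At that zero, $u=r\ge\min_\Sigma r$. Along the trajectory, the derivative of $u$ is $-A(X^T,X^T)\le0$. Thus $u\ge\min_\Sigma r$ at the starting point. ∎

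Now follow one point of $\Sigma$ under dilation, and let a prime denote $d/dt$. Put
$$y=\frac{e^2}{r^2},\qquad b=\frac mr-\frac{e^2}{r^2},\qquad S=k_1+k_2 .$$
Direct computation and (12) give
$$r'=rV,\qquad V'=b,\qquad b'=V(y-b),\qquad k_a'=cb,\tag{13}$$
$$1-V^2=2b+y,\qquad b^2=yV^2+\mu^2/r^2.\tag{14}$$
Moreover,
$$r^2b=mr-e^2>mr_+-e^2=\mu r_+\ge0 .$$
Hence $V_\nu=cb/r>0$, and $k_a>0$ for $t>0$. By (12), $\ell_a>0$. By Lemma 7, $rc>r_+$ for all $t\ge0$.

Define
$$q=r^2\Big(\kappa_1\kappa_2+H_0\frac{V_\nu}V\Big)=k_1k_2+\frac{cb}VS\ \ge 0 .$$

**Lemma 8.** At any $t\ge0$ where $q\le(1-c^2)y$, we have $(r^2q)'>0$.

*Proof.* From (13) and (14),
$$r^{-2}(r^2q)'=q'+2Vq=2Vk_1k_2+cS(1-V^2)+\frac{cb^2}{V^2}(2cV-S).\tag{15}$$
If $S\le2cV$, all three terms are nonnegative, and the last two cannot both vanish.

Suppose instead that $S>2cV$. Then $2c^2b<q\le(1-c^2)y$. By (14), this says $c^2(1-V^2)<y$. Therefore
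$$1-V^2<\frac{e^2}{(rc)^2}\le\frac{e^2}{r_+^2}=1-\frac{2\mu}{r_+}.$$
Combining this with $r^2b>\mu r_+$ gives $r^2bV^2\ge2\mu^2$. By (14) again,
$$1-V^2-\frac{b^2}{V^2}=2b-\frac{\mu^2}{r^2V^2}\ge0 .$$
So the right side of (15) is at least $2c^2b^2/V>0$. ∎

Let $G=r^2q-\xi e^2$, where $\xi=1-2c^2$ in part (a) and $\xi=1-c^2$ in part (b). In both cases $\xi$ is constant in $t$ and $\xi\le1-c^2$. Condition (2), respectively (3), says $G(0)\ge0$. By Lemma 8, $G'>0$ whenever $G\le0$. Hence $G\ge0$ for all $t\ge0$.

**Part (a).** In the uncharged case, $Q=Vq/r^2\ge0$, and (5) gives $P=VG/r^4\ge0$. So every $\Sigma^t$ with $t>0$ is admissible, and Proposition 6 proves (1).

Since $P=KV-\Delta_\Sigma V$, condition (2) has the stated intrinsic form. The listed sufficient conditions follow from $\kappa_a\ge0$ and $V_\nu>0$. For the last one, Lemma 7 gives $\cos\theta\ge\min r/\max r\ge1/\sqrt2$.

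**Part (b).** In the charged case, $P=Q=VG/r^4\ge0$. Apply Proposition 6 with prescribed boundary mean curvature $H-2|\Phi-\bar\Phi|>0$. The extension has boundary flux $\bar\Phi$ and total charge $e$. Apply (R3), and let $\varepsilon\to0$. ∎

## 6. Proof of Theorem 4

We bend $\Sigma$ by a small, rapidly oscillating amount, and restore its metric by a conformal change. Z. Wang [W] uses bending followed by conformal correction near a flat product, where the resulting mean curvature changes sign. Here it stays positive.

**Step 1: a family of fill-ins.** Let $\mathcal CY$ be the trace-free part of $\frac12\mathcal L_Y\gamma$. On a $2$-sphere, $\mathcal C$ is elliptic and maps onto the trace-free symmetric tensors, because there are no nonzero holomorphic quadratic differentials. Its right inverse $\mathcal G=\mathcal C^*(\mathcal C\mathcal C^*)^{-1}$ has order $-1$ and depends smoothly on $\gamma$.

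Let $\Sigma_\epsilon$ be a smooth variation of $\Sigma$ with normal speed $f$, and let a dot denote $d/d\epsilon$. Parametrize $\Sigma_\epsilon$ by $\Sigma$ so that the velocity is $f\nu+Y$, where $Y=-\mathcal G(f\mathring A)$. Then, for some function $w$,
$$fA+\tfrac12\mathcal L_Y\gamma_\epsilon=w\,\gamma_\epsilon.\tag{16}$$
Thus $\gamma_\epsilon=\phi^{-4}\gamma$, where $\dot\phi=-\frac12w\phi$ and $\phi=1$ at $\epsilon=0$.

Let $\Omega_\epsilon$ be the region between $\Sigma_\epsilon$ and the horizon, or the region inside $\Sigma_\epsilon$ if $m=0$. Extend $\phi$ harmonically to $\Omega_\epsilon$, with zero normal derivative on the horizon. The metric $\phi^4\bar g$ is scalar-flat and induces $\gamma$ on the outer boundary. The horizon is still minimal, and $H>0$ for small $\epsilon$.

There are no other closed minimal surfaces. Indeed, the coordinate spheres have mean curvature $\phi^{-2}(2V/r+4\phi_\nu/\phi)$. Here $V$ vanishes to exactly first order at the horizon, so $\phi_\nu=O(|\epsilon|V)$. These spheres therefore remain strictly mean-convex away from the horizon, and the maximum principle applies. (If $m=0$, centre the spheres at an exterior point.) So $(\Omega_\epsilon,\phi^4\bar g)$ is a fill-in of $\Sigma$.

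Let $V_0$ be the original weight on $\Sigma$. From now on, $V$ and the mean curvature $\bar H$ refer to $\Sigma_\epsilon\subset(M,\bar g)$, and unlabelled integrals are over $(\Sigma_\epsilon,\gamma_\epsilon)$. Inequality (1) for this fill-in says $J(\epsilon)\le J(0)$, where
$$J(\epsilon)=\int V_0\big(\phi^2\bar H+4\phi\phi_\nu\big)+8\pi\sqrt{|\Sigma_h|/16\pi}.$$

If $m>0$, let $\bar\phi$ be the mean of $\phi$ over the horizon. Then $\sqrt{|\Sigma_h|/16\pi}\ge m\bar\phi^2\ge m(2\bar\phi-1)$. Green's identity gives
$$\int\big((\phi-1)V_\nu-V\phi_\nu\big)=4\pi m(\bar\phi-1).$$
If $m=0$, the left side is zero. In both cases $J\ge8\pi m+I+B$, with equality at $\epsilon=0$, where
$$I=\int\big(V_0\phi^2\bar H+4(\phi-1)V_\nu\big),\qquad B=4\int(V_0\phi-V)\phi_\nu .$$
It suffices to find $f$ for which $I+B$ has zero first derivative and positive second derivative at $\epsilon=0$.

**Step 2: the derivatives.** Since $\bar R=0$ and $\bar\Delta V=0$, the standard variation formulas give
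$$\partial_\epsilon(\phi^2\bar H\,dA)=\phi^2F\,dA,\qquad F=-\Delta f+(K+\sigma_2)f+\operatorname{div}(\bar HY)-w\bar H,$$
$$\partial_\epsilon(V_\nu\,dA)=\operatorname{div}(V_\nu Y-f\nabla V)\,dA .$$

Put $T=\bar H\gamma_\epsilon-A$. Contracting (16) with $T$ and with $\gamma_\epsilon$ gives
$$2f\sigma_2+\langle T,\nabla Y\rangle=w\bar H,\qquad f\bar H+\operatorname{div}Y=2w .$$
The Codazzi equation and $\bar\nabla^2V=V\,\overline{\mathrm{Ric}}$ give $\operatorname{div}(VT)-\bar H\,dV=-dV_\nu$. By (5), $KV-\Delta V=V\sigma_2+\bar HV_\nu$. Integrating by parts,
$$\int VF=\int\big(f\bar HV_\nu-V\langle T,\nabla Y\rangle-\bar H\,Y(V)\big)=\int\big(f\bar HV_\nu-Y(V_\nu)\big)=2\int wV_\nu .$$
It follows that, for all small $\epsilon$,
$$\dot I=\int(V_0\phi^2-V)F+\int(\phi-1)F_1,\qquad F_1=4\operatorname{div}(V_\nu Y-f\nabla V)-2wV_\nu .$$

The factors $V_0\phi^2-V$, $\phi-1$, $V_0\phi-V$ and $\phi_\nu$ all vanish at $\epsilon=0$. Hence $\dot I(0)=\dot B(0)=0$, and
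$$\ddot I(0)+\ddot B(0)=-\int(Vw+\dot V)F-\frac12\int wF_1+\int(2Vw+4\dot V)\,\Lambda w.\tag{17}$$
Here $\dot V=fV_\nu+Y(V)$. The operator $\Lambda$ is the Dirichlet-to-Neumann map of $\Omega_0$, with the Neumann condition on the horizon. It is bounded from $H^1(\Sigma)$ to $L^2(\Sigma)$.

**Step 3: high frequency.** By hypothesis, there is a small disc in $\Sigma$ carrying a function $\psi$ with $d\psi\ne0$, such that the unit tangent $v$ to the level curves of $\psi$ satisfies
$$VA(v,v)+V_\nu<0 .$$
Choose a nonzero cutoff function $\chi$ supported in the disc, and take $f=\chi\cos(k\psi)$ at $\epsilon=0$, with $k$ large.

The tensor $A(v,v)\gamma-A$ vanishes on $(v,v)$. So it equals $\frac12(d\psi\otimes\zeta+\zeta\otimes d\psi)$ for a smooth $1$-form $\zeta$. The field $Y_1=k^{-1}\chi\sin(k\psi)\,\zeta^\sharp$ therefore satisfies
$$fA+\tfrac12\mathcal L_{Y_1}\gamma=fA(v,v)\gamma+O(k^{-1}).$$
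The operator $\mathcal G\mathcal C$ is the identity minus the $L^2$ projection onto the finite-dimensional kernel of $\mathcal C$. Hence $\|Y-Y_1\|_{H^1}=O(k^{-1})$. Also $\|w\|_{H^1}\le C\|f\|_{H^1}=O(k)$.

With all errors measured in $L^2$, we obtain
$$w=fA(v,v)+O(k^{-1}),\qquad\dot V=fV_\nu+O(k^{-1}),$$
$$F=k^2|d\psi|^2f+O(k),\qquad F_1=O(k),\qquad\Lambda w=O(k).$$
Substituting into (17),
$$\ddot I(0)+\ddot B(0)=-k^2\int_\Sigma\chi^2\cos^2(k\psi)\,|d\psi|^2\big(VA(v,v)+V_\nu\big)\,dA+O(k).$$
Since $\cos^2(k\psi)$ converges weakly to $\frac12$, this is positive for large $k$. Fix such a $k$. Then $J(\epsilon)>J(0)$ for all small $\epsilon\ne0$, so (1) fails. ∎
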